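\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Or}{\mathrm{O}}

\title[An elementary approach to orbifold coverings]{An elementary proof of the metric characterization of orbifold coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lange's characterization of Riemannian orbifold coverings in terms of submetries. It rests on basic properties of normal coordinates and needs neither universal orbifold coverings nor the structure theory of submetries between Alexandrov spaces.
\end{abstract}

\maketitle

\section{Introduction}

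Orbifolds go back to Satake \cite{Sa}, and their covering theory to Thurston \cite{Th}. In the Riemannian setting coverings can be recognized from distances alone. Lange \cite{La} proved that a map defined on a Riemannian orbifold is an orbifold covering precisely if it is, locally over its target, a submetry with discrete fibers. That the target is an orbifold is part of the conclusion. The result has since been used in invariant theory \cite{MR}, in the classification of equidistant decompositions \cite{Su} and in the study of Wasserstein spaces \cite{Le}. Here we prove it by elementary means.

We work with the definitions of \cite{La}. All metrics take finite values, so length spaces are connected.

\begin{dfn}\label{dfn:orbifold}
An $n$-dimensional \emph{Riemannian orbifold} is a length space covered by open sets $U$ which, with their induced length metrics, are isometric to quotients $M/G$ of connected Riemannian $n$-manifolds by finite groups of isometries. A continuous surjection $p$ between Riemannian orbifolds is a \emph{covering} if its target is covered by such sets $U\cong M/G$ with the following property. Each component of $p^{-1}(U)$, with its induced length metric, is isometric to $M/H$ for a subgroup $H<G$, in such a way that $p$ becomes the projection $M/H\to M/G$.
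\end{dfn}

A map between metric spaces is a \emph{submetry} if it sends the closed ball of any radius around any point onto the closed ball of the same radius around the image point. For a map $p:\Orb\to Y$ from a Riemannian orbifold to a metric space consider the following condition.
\begin{itemize}
\item[(S)] The map $p$ is onto and locally $1$-Lipschitz, and $Y$ is covered by open sets $U$ for which $p:p^{-1}(U)\to U$ is a submetry in the restricted metrics.
\end{itemize}
This condition does not see large distances in $Y$. For instance, it holds for the identity map from $\R$ to $(\R,\min\{d,1\})$, whose target is not a length space. So whenever (S) holds, $Y$ has to be understood with its induced length metric, as is implicit in \cite{La}. We adopt this convention. It excludes no metric space $Y$: by Lemma \ref{lem:length} the length metric is finite, agrees locally with the given one, and again satisfies (S).

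\begin{thm}[{Lange \cite[Thm.~1.2]{La}}]\label{thm:main}
Let $\Orb$ be a Riemannian orbifold of dimension $n$, let $Y$ be a metric space and let $p:\Orb\to Y$ be a map.
\begin{enumerate}[label=(\alph*)]
\item The map $p$ satisfies \textup{(S)} and has discrete fibers if and only if $Y$ is a Riemannian orbifold of dimension $n$ and $p$ is a covering.
\item For complete $\Orb$ these conditions hold if and only if $p$ is a submetry with discrete fibers.
\item If $p$ satisfies \textup{(S)}, then $Y$ is locally an Alexandrov space. If in addition $Y$ has dimension $n$, then the fibers of $p$ are discrete.
\end{enumerate}
\end{thm}

The main step is a uniqueness statement, Proposition \ref{prp:unique}. It says that two submetries with discrete fibers from Riemannian $n$-manifolds to the same space differ, in normal coordinates around points with the same image, by an orthogonal map. Comparing a submetry with itself, we obtain the local groups of $Y$. Comparing two different ones, we obtain the local form of $p$. A radial dilation then spreads this local form over a ball whose radius is the same for all points of a fiber. The dimension statement in (c) comes from the first variation formula.

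\subsection{Earlier work}

To our knowledge the proof in \cite{La} has remained the only one. It applies the theorem inductively to distance spheres and obtains the local groups from Thurston's theorem on universal orbifold coverings. It also uses Lytchak's results on differentials of submetries, lifts of geodesics and dimensions of fibers \cite{Ly}, as well as Swartz's lemma that a finite orthogonal group is determined by its spherical quotient \cite[Lem.~1]{Sw}. We need none of these results, and we use no geodesics or exponential maps of orbifolds. An induction remains, but it is confined to Proposition \ref{prp:unique} and its hypothesis is applied only to small balls in round spheres.

Several ideas are taken from the literature, although we prove what we need. The division into a local problem and a problem of uniform radius follows \cite{La}. So do Lemma \ref{lem:local}, the Hopf--Rinow type step in Lemma \ref{lem:rays} and the treatment of the complete case, cf.\ \cite[Lem.~3.1, 3.5, 3.9]{La}. Lemma \ref{lem:sphere}(a) is a simple case of Molino's homothetic transformation lemma \cite{Mo}, see also \cite[App.~B]{MR}. Lemma \ref{lem:sphere}(b) is an explicit substitute for Lytchak's differential. The continuation along great circles in Proposition \ref{prp:unique} is a form of equifocality, which is known for more general submetries, see \cite{Bo}, \cite[Sec.~3]{MR} and \cite[Prop.~12.7]{KL}. The arguments in \cite{Bo,MR} also proceed by induction over spheres. What we add is that for discrete fibers the induction can carry an orthogonal map along, which makes covering theory unnecessary.

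\subsection{Structure of the paper}

Section \ref{sec:basics} collects simple facts on submetries and normal coordinates. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Section \ref{sec:covering}, and part (c) in Section \ref{sec:dimension}. We assume $n\geq 1$ throughout, the case $n=0$ being trivial.

\section{Basics on submetries and charts}\label{sec:basics}

\subsection{Submetries}

We write $U_r(x)$ for the open ball of radius $r$ around $x$. A map $f:X\to Z$ is a submetry if and only if
\begin{equation}\label{eq:submetry}
d(f(a),z)=\min\{d(a,b): b\in f^{-1}(z)\}\qquad\text{for all } a\in X,\ z\in Z.
\end{equation}
We call a point $b$ attaining the minimum a \emph{lift of $z$ from $a$}. Submetries are $1$-Lipschitz and open. They are stable under composition and under restriction to full preimages. The projections $M\to M/G$ and $M/H\to M/G$ in Definition \ref{dfn:orbifold} are submetries with finite fibers.

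\begin{lem}\label{lem:local}
Let $f:X\to Z$ be a submetry and let $x$ be isolated in its fiber. For all small $r>0$ the restriction $f:U_r(x)\to U_r(f(x))$ is a submetry, and $d(f(x),f(a))=d(x,a)$ for $a\in U_r(x)$. Moreover, a submetry with discrete fibers preserves the lengths of paths.
\end{lem}

\begin{proof}
Suppose that $U_{6r}(x)$ contains no other point of the fiber of $x$. Then \eqref{eq:submetry} gives the asserted equality on $U_{3r}(x)$. A lift of $z\in U_r(f(x))$ from $a\in U_r(x)$ lies in $U_{3r}(x)$, and hence in $U_r(x)$ by this equality. This proves the first claim.

Now let the fibers be discrete and let $c:[s,s']\to X$ be a path. By continuity there is a largest $t$ with $d(c(s),c(t))\leq L(f\circ c|_{[s,t]})$. The first claim, applied at $c(t)$, shows that $t=s'$. Applying this to the pieces of a partition gives $L(c)\leq L(f\circ c)$. The reverse inequality is clear.
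\end{proof}

The next lemma justifies our convention on $Y$, cf.\ \cite[Cor.~2.10]{KL}.

\begin{lem}\label{lem:length}
Let $p:\Orb\to (Y,d)$ satisfy \textup{(S)} and let $\ell$ be the length metric induced by $d$. Then $p:\Orb\to(Y,\ell)$ is $1$-Lipschitz, and $\ell=d$ on each set $U$ as in \textup{(S)}. In particular, $\ell$ is finite and $p:\Orb\to(Y,\ell)$ satisfies \textup{(S)}.
\end{lem}

\begin{proof}
The first claim holds because $\Orb$ is a length space and $p$ does not increase lengths. Any $y,y'\in U$ have preimages at distance $d(y,y')$, so $\ell(y,y')\leq d(y,y')$. The inequality $d\leq\ell$ always holds.
\end{proof}

\subsection{Charts}\label{sub:charts}

By a \emph{disc} we mean an open normal ball $D$ in a Riemannian manifold that contains a shortest path between any two of its points. All sufficiently small balls around a given point are discs \cite[Ch.~3]{dC}. We use normal coordinates to identify a disc of radius $r$ with $\{v\in\R^n:|v|<r\}$, and we keep writing $d$ for the Riemannian distance. Then $d(0,v)=|v|$, and radial segments are the only shortest paths starting at $0$. Hence for $v\neq0$ we have
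\begin{equation}\label{eq:radial}
d(v,w)\geq\bigl||v|-|w|\bigr|,\quad\text{with equality if and only if } w\in[0,\infty)\,v.
\end{equation}
Since the Riemannian metric is Euclidean at the origin, we also have
\begin{equation}\label{eq:blowup}
\lim_{t\searrow0}\ d(tv,tw)/t=|v-w|.
\end{equation}

\begin{dfn}
A \emph{chart} at a point $z$ of a metric space is a submetry $f:D\to U_r(z)$ with discrete fibers, defined on a disc of radius $r$, such that $d(z,f(v))=|v|$ for all $v\in D$.
\end{dfn}

No group is involved in this definition. The fibers of a chart are closed discrete subsets of spheres and thus finite. Lemma \ref{lem:local} provides charts in three situations.
\begin{enumerate}[label=(C\arabic*)]
\item A submetry with discrete fibers defined on a Riemannian manifold restricts to a chart on all sufficiently small balls around any given point.
\item At each point of a Riemannian orbifold there are charts of all small radii. This follows from (C1), since the restricted metric and the length metric of an open subset of a length space agree locally.
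\item Let $p:\Orb\to Y$ satisfy (S), and let all points near $x\in\Orb$ be isolated in their fibers. If $q$ is a chart at $x$ of small radius, then $p\circ q$ is a chart at $p(x)$.
\end{enumerate}

\section{Discrete submetries as orbifold coverings}\label{sec:covering}

We first show that charts are unique and are quotient maps of finite groups. Afterwards we lift a fixed chart of $Y$ to all points of a fiber of $p$.

\subsection{The local problem}

\begin{lem}\label{lem:sphere}
Let $f:D\to U_r(z)$ and $f':D'\to U_r(z)$ be $n$-dimensional charts at $z$, possibly equal.
\begin{enumerate}[label=(\alph*)]
\item If $f(v)=f'(v')$, then $f(tv)=f'(tv')$ for all $t\geq0$ with $t|v|<r$.
\item Suppose that $r>1$, and let $S\subset\R^n$ be the unit sphere with its round metric. Then $\Sigma=\{a:d(z,a)=1\}$ carries a metric for which both $f$ and $f'$ restrict to submetries $S\to\Sigma$.
\end{enumerate}
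\end{lem}

\begin{proof}
(a) We have $|v|=|v'|$ and may assume that $v\neq0$. Let $w'\in D'$ be a lift of $f(tv)$ from $v'$. Then $|w'|=t|v'|$ and
\[
d(v',w')=d(f(v),f(tv))\leq d(v,tv)=\bigl||v'|-|w'|\bigr|.
\]
So $w'=tv'$ by \eqref{eq:radial}.

(b) Note that $S$ is the full preimage of $\Sigma$ under either chart. Let $a=f(v)$ and $b=f(w)$ be points of $\Sigma$. By (a), the fiber of $f$ through $tw$ is $t\,f^{-1}(b)$ for $0<t\leq1$. As $f^{-1}(b)$ is finite, \eqref{eq:submetry} and \eqref{eq:blowup} give
\[
\lim_{t\searrow0}\ d(f(tv),f(tw))/t=\min\{|v-u|:u\in f^{-1}(b)\}.
\]
By (a), the left hand side depends only on $a$ and $b$, and it has the same value when formed with $f'$. Angles increase with chord length, so the same is true of
\[
\delta(a,b):=\min\{\angle(v,u):u\in f^{-1}(b)\}.
\]
In particular, $\delta(a,b)$ is the Hausdorff distance in $S$ between the fibers over $a$ and $b$. Thus $\delta$ is a metric, and it satisfies \eqref{eq:submetry} for both maps.
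\end{proof}

\begin{prp}\label{prp:unique}
Let $f:D\to U_r(z)$ and $f':D'\to U_r(z)$ be $n$-dimensional charts at $z$, and let $f(v)=f'(v')$. Then there is some $A\in\Or(n)$ with $Av=v'$ and $f'\circ A=f$. Every $A\in\Or(n)$ with $f'\circ A=f$ is an isometry $D\to D'$.
\end{prp}

\begin{proof}
We begin with the last claim. Given $a\in D$, Lemma \ref{lem:local} shows that for all $b$ near $a$
\[
d(a,b)=d(f(a),f(b))=d(f'(Aa),f'(Ab))=d(Aa,Ab).
\]
So the diffeomorphism $A:D\to D'$ preserves the lengths of tangent vectors and is an isometry.

We prove existence by induction on $n$. If $v=0$, then $v'=0$ and the condition $Av=v'$ is void. We may therefore assume that $v\neq0$ and, after rescaling, that $v,v'\in S$. By Lemma \ref{lem:sphere}(a) it suffices to achieve $f'\circ A=f$ on $S$.

For $n=1$ take the $A\in\Or(1)$ with $Av=v'$. The maps $f$ and $f'\circ A$ from $S=\{\pm v\}$ to $\Sigma$ are onto and agree at $v$. Hence they agree at $-v$.

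Let $n\geq2$. By Lemma \ref{lem:sphere}(b) and (C1), the maps $f,f':S\to\Sigma$ restrict to $(n-1)$-dimensional charts on small balls in $S$. A map between two such balls which is orthogonal in normal coordinates is the restriction of an element of $\Or(n)$. The induction hypothesis thus gives the following statement, in which balls are taken in $S$.
\begin{itemize}
\item[($*$)] Let $w,w'\in S$ with $f(w)=f'(w')$, and let $\varepsilon>0$ be small. If $u\in U_\varepsilon(w)$ and $u'\in U_\varepsilon(w')$ satisfy $f(u)=f'(u')$, then there is some $C\in\Or(n)$ with $Cw=w'$, $Cu=u'$ and $f'\circ C=f$ on $U_\varepsilon(w)$.
\end{itemize}
Taking $w=u=v$ and $w'=u'=v'$, we obtain $A\in\Or(n)$ such that $Av=v'$ and $f'\circ A=f$ on a neighborhood of $v$ in $S$.

Let $c:[0,\infty)\to S$ be a unit speed great circle starting at $v$. The equation $f'(Ac(t))=f(c(t))$ holds for small $t$. If it fails somewhere, then it holds on a maximal interval $[0,T]$ with $T>0$. Apply ($*$) to
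\[
w=c(T),\qquad u=c(T-\eta),\qquad w'=Aw,\qquad u'=Au
\]
with a small $\eta>0$. The resulting $C$ agrees with $A$ at $w$ and $u$, and hence on the plane they span, which contains $c$. So $f'(Ac(t))=f'(Cc(t))=f(c(t))$ for all $t$ near $T$, contradicting maximality. As the great circles through $v$ cover $S$, the proof is complete.
\end{proof}

\begin{cor}\label{cor:group}
For a chart $f:D\to U_r(z)$ the group $G_f=\{A\in\Or(n):f\circ A=f\}$ is finite and acts isometrically on $D$, and $f$ induces an isometry $D/G_f\to U_r(z)$.
\end{cor}

\begin{proof}
By Proposition \ref{prp:unique} with $f'=f$, the action is isometric and its orbits are the fibers of $f$. A linear group with finite orbits is finite. The last claim is now \eqref{eq:submetry}.
\end{proof}

\subsection{A uniform radius}

In this subsection $p:\Orb\to Y$ satisfies (S) and has discrete fibers. By (C2), (C3) and Corollary \ref{cor:group}, the space $Y$ is an $n$-dimensional Riemannian orbifold. Fix $y\in Y$ and a chart $f:D\to U_r(y)$ with $r$ so small that $p$ is a submetry over $U_r(y)$. Set
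\[
X=p^{-1}(U_r(y)),\qquad F=p^{-1}(y),\qquad \rho(x)=d(y,p(x)).
\]
The function $\rho$ is $1$-Lipschitz on $\Orb$.

The chart $f$ lifts locally. Namely, if $p(x)=f(w)$, then for small $\varepsilon>0$ there is a chart
\begin{equation}\label{eq:lift}
q:U_\varepsilon(w)\to U_\varepsilon(x)\quad\text{with}\quad p\circ q=f|_{U_\varepsilon(w)}.
\end{equation}
To see this, take any chart $q_0$ at $x$ of radius $\varepsilon$. By (C1) and (C3), both $f|_{U_\varepsilon(w)}$ and $p\circ q_0$ are charts at $p(x)$, so they differ by an isometry by Proposition \ref{prp:unique}. We keep using the coordinates of $D$ on $U_\varepsilon(w)\subset D$, so that $\rho(q(u))=|u|$.

Call $x,x'\in X$ \emph{aligned} if $d(x,x')=|\rho(x)-\rho(x')|$. A \emph{ray} is a $1$-Lipschitz path $c$ in $X$, defined on a subinterval of $[0,r)$, with $\rho(c(t))=t$. Any two points of a ray are aligned. We call a ray \emph{full} if it is defined on $[0,r)$.

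\begin{lem}\label{lem:rays}
Let $x\in X\setminus F$ and write $p(x)=f(sv)$ with $s>0$ and $|v|=1$. Then there is a full ray $c$ through $x$ of which every ray through $x$ is a restriction. It satisfies $p(c(t))=f(tv)$ for all $t$. If a sequence of full rays converges to $c$ at one positive parameter, then it does so at all parameters.
\end{lem}

\begin{proof}
Take $q$ as in \eqref{eq:lift} with $w=sv$. Since $d(x,q(u))=d(sv,u)$, we obtain from \eqref{eq:radial}:
\begin{itemize}
\item[($**$)] The path $t\mapsto q(tv)$, $|t-s|<\varepsilon$, is a ray, and it contains every point of $U_\varepsilon(x)$ that is aligned with $x$.
\end{itemize}
This applies at every point of $X\setminus F$. So rays through $x$ agree wherever they are both defined, and those contained in $X\setminus F$ combine to a maximal one, $c:(\alpha,\beta)\to X\setminus F$.

Let $T\in[\alpha,\beta]$ with $T<r$ and $T\neq s$, and let $z\in X$ be a lift of $f(Tv)$ from $x$. Then $\rho(z)=T$ and $d(x,z)=|T-s|$. We claim that
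\begin{equation}\label{eq:aim}
d(c(t),z)=|T-t|
\end{equation}
for all $t$ strictly between $s$ and $T$. This is a closed condition which holds at $s$. Suppose it holds at $t$, and let $\eta>0$ be small. As $\Orb$ is a locally compact length space, there is a point $m$ with $d(c(t),m)=\eta$ and $d(m,z)=|T-t|-\eta$. Since $\rho$ is $1$-Lipschitz, $\rho(m)$ is the number $t'$ at distance $\eta$ from $t$ in the direction of $T$. So $m$ is aligned with $c(t)$, and $m=c(t')$ by ($**$). Thus \eqref{eq:aim} holds at $t'$, and the claim follows.

Hence $c(t)\to z$ as $t\to T$. For $T\in(\alpha,\beta)$ this shows that $p(c(T))=f(Tv)$. If $T$ is an endpoint, then setting $c(T)=z$ extends the ray, which contradicts maximality unless $T=0$. So $(\alpha,\beta)=(0,r)$, and $c$ extends to a full ray.

Finally, let $c_k$ be full rays. The set of $t\in[0,r)$ with $c_k(t)\to c(t)$ is closed because rays are $1$-Lipschitz. Suppose it contains $t>0$, and let $t'$ be near $t$. The points $c_k(t')$ eventually lie in a small compact ball around $c(t)$. Each of their accumulation points $m$ is aligned with $c(t)$ and has $\rho(m)=t'$, so $m=c(t')$ by ($**$). Thus the set is also open in $(0,r)$, which proves the last claim.
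\end{proof}

\begin{prp}\label{prp:covering}
The map $p$ is a covering of Riemannian orbifolds.
\end{prp}

\begin{proof}
Let $x\in F$. By \eqref{eq:lift} there are $\lambda\in(0,1)$ and a chart $q:U_{\lambda r}(0)\to U_{\lambda r}(x)$ with $p\circ q=f$. The paths $t\mapsto q(tv)$, $|v|=1$, are rays, so every point of $U_{\lambda r}(x)$ lies on a ray starting at $x$. Let $V_x$ be the union of the full rays starting at $x$. By Lemma \ref{lem:rays} the sets $V_x$, $x\in F$, form a partition of $X$.

Define a dilation $h$ by $h(c(t))=c(\lambda t)$ for all full rays $c$. It is a bijection from $X$ onto the open set $\{\rho<\lambda r\}$, and $h(V_x)=U_{\lambda r}(x)$. Both $h$ and $h^{-1}$ are continuous. Off $F$ this follows from the last claim of Lemma \ref{lem:rays}, and near a point of $F$ they multiply the distance to that point by $\lambda^{\pm1}$. Consequently $V_x$ is open, and
\[
Q:D\to V_x,\qquad Q(w)=h^{-1}(q(\lambda w)),
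\]
is continuous, open and onto. In particular, the sets $V_x$ are the components of $X$.

We have $p\circ Q=f$ by Lemma \ref{lem:rays}. By Corollary \ref{cor:group} the fibers of $Q$ are the orbits of the linear group $H=G_q$. So $H$ is a subgroup of $G=G_f$, and $Q$ induces a homeomorphism $D/H\to V_x$ under which $p$ becomes the projection $D/H\to D/G\cong U_r(y)$. Both $p$ and this projection preserve lengths by Lemma \ref{lem:local}. Hence so does the homeomorphism, and it is an isometry for the induced length metrics.
\end{proof}

\subsection{The converse and the complete case}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)} and \textup{(b)}]
One implication of (a) is Proposition \ref{prp:covering}. Conversely, a covering $p$ is onto and has discrete fibers. It does not increase lengths, so it is $1$-Lipschitz. Let $y\in U\cong M/G$ be as in Definition \ref{dfn:orbifold}, and let $U'\subset U$ be an open neighborhood of $y$ on which the length metric of $U$ agrees with $d$. Since the maps $M/H\to M/G$ are submetries, for $x\in p^{-1}(U')$ and $z\in U'$ there is a point $x'\in p^{-1}(z)$ with $d(x,x')\leq d(p(x),z)$. Thus \eqref{eq:submetry} holds over $U'$, and $p$ satisfies (S).

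For (b), note first that a submetry satisfies (S) with $U=Y$. Conversely, let $\Orb$ be complete and let $p$ satisfy (S). Given $x\in\Orb$ and $z\in Y$, join $p(x)$ to $z$ by a path of length less than $d(p(x),z)+\varepsilon$. Subdivide it so that consecutive division points lie in a common set $U$ as in (S), and lift these points one after the other, starting from $x$. This yields a point of $p^{-1}(z)$ at distance less than $d(p(x),z)+\varepsilon$ from $x$. Closed balls in a complete, locally compact length space are compact \cite[Thm.~2.5.28]{BBI}. Letting $\varepsilon\to0$ and using that $p$ is $1$-Lipschitz, we obtain \eqref{eq:submetry}.
\end{proof}

\section{Curvature and dimension of the base}\label{sec:dimension}

It remains to prove Theorem \ref{thm:main}(c). The corresponding facts for submetries between Alexandrov spaces can be found in \cite[4.6]{BGP} and \cite[Prop.~4.4, 9.1]{Ly}. In our situation both have short direct proofs.

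Assume only that $p$ satisfies (S). Given $x\in\Orb$, choose a chart $q:D\to U_r(x)$ with $r$ so small that $p$ is a submetry over $U_r(p(x))$ and that $d^2$ is smooth on $D\times D$. The map $g=p\circ q$ is $1$-Lipschitz. Lifting first through $p$ and then through $q$ shows:
\begin{itemize}
\item[(L)] If $a\in D$ and $z\in Y$ satisfy $|a|+d(g(a),z)<r$, then there is some $b\in g^{-1}(z)$ with $d(a,b)=d(g(a),z)$.
\end{itemize}

Following \cite{BGP}, a locally complete length space is \emph{locally an Alexandrov space} if each point has a neighborhood with the following property for some $\kappa\in\R$. For any four distinct points $z_0,\dots,z_3$ in it, the three comparison angles $\tilde\angle_\kappa z_iz_0z_j$, $1\leq i<j\leq3$, have sum at most $2\pi$. Riemannian manifolds are examples. The next argument is the standard one from \cite[4.6]{BGP}.

\begin{lem}\label{lem:alex}
The space $Y$ is locally an Alexandrov space.
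\end{lem}

\begin{proof}
The length space $Y$ is locally compact, since $p$ is continuous, open and onto. By (L), points $z_0,\dots,z_3$ near $p(x)$ have preimages $a_0,\dots,a_3$ near $0\in D$ with $d(a_0,a_i)=d(z_0,z_i)$. As $d(z_i,z_j)\leq d(a_i,a_j)$, the comparison angles at $z_0$ are at most those at $a_0$.
\end{proof}

\begin{lem}\label{lem:dimension}
If some fiber of $p$ is not discrete, then $Y$ has Hausdorff dimension at most $n-1$.
\end{lem}

\begin{proof}
Let $N\subset\Orb$ be the closure of the set of points that are not isolated in their fibers. Let $W\subset Y$ be the union of all open sets of Hausdorff dimension at most $n-1$. We claim that $N=p^{-1}(W)$.

If $x\notin N$, then by (C3) and Corollary \ref{cor:group} all small balls around $p(x)$ are finite quotients of $n$-dimensional discs. So $p(x)\notin W$.

Now let $x\in N$ and take $g:D\to Y$ as above. Since $q$ is a submetry, there are $a\in D$ with $|a|<r/4$ and points $a_k\neq a$ with $a_k\to a$ and $g(a_k)=g(a)$. We may assume that the directions from $a$ to $a_k$ converge to a unit vector $u\in T_aD$. Let $z\in U_{r/4}(p(x))$ and set $l=d(g(a),z)<r/2$. By (L), for large $k$ there are $b_k\in g^{-1}(z)$ with $d(a_k,b_k)=l$ and $|b_k|<3r/4$. A subsequence converges to some $b\in g^{-1}(z)$ with $d(a,b)=l$. Because $g$ is $1$-Lipschitz, we have
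\[
d(a_k,b_k)^2-d(a,b_k)^2\ \leq\ 0\ \leq\ d(a_k,b)^2-d(a,b)^2 .
\]
After division by $d(a,a_k)$, both sides converge along this subsequence to the derivative of $d(\cdot,b)^2$ in the direction $u$, which is $-2\langle u,\exp_a^{-1}(b)\rangle$. Hence $b\in\exp_a(u^\perp)$. As $u$ does not depend on $z$, we conclude that
\[
U_{r/4}(p(x))\subset g\bigl(D\cap\exp_a(u^\perp)\bigr).
\]
The right hand side has Hausdorff dimension at most $n-1$. So $p(x)\in W$, which proves the claim.

It follows that $N$ is open and closed. It is nonempty by assumption, so $N=\Orb$ and $W=Y$. The connected, locally compact metric space $Y$ is second countable. It is therefore a countable union of sets of Hausdorff dimension at most $n-1$.
\end{proof}

Lemmas \ref{lem:alex} and \ref{lem:dimension} prove Theorem \ref{thm:main}(c). Since the topological dimension is at most the Hausdorff dimension, either notion may be used in its statement.

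\end{document}
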